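\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\etal}{et al.\ }
\newcommand{\alg}{\textbf{Cut-and-Round}}

\begin{document}
\title{The Approximability of Maximum Delay Factor in Broadcast Scheduling\\
and of the Discrepancy of Three Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study offline broadcast scheduling of unit-sized pages when requests have
deadlines and the objective is the maximum {\em delay factor}. Constant ratios
are known for this problem if the algorithm has a faster machine than the
optimum. Without extra speed, the problem was known to be NP-hard to
approximate within $2-\eps$, and no polylogarithmic approximation was known.

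We prove that it is NP-hard to approximate within $\Omega(\log N)$, where $N$
is the number of requests, even if each page is requested at most six times.
We also give a randomized $1$-speed algorithm with ratio
$O(\log^{3/2}\Delta/\sqrt{\log\log\Delta})$, where $\Delta$ is the ratio of the
largest slack to the smallest. If the requests for each page have $O(1)$
distinct slacks, the ratio is $O(\log\Delta)$, which is tight. The lower bound
rests on a new theorem about discrepancy: given three permutations of $n$
elements, it is NP-hard to distinguish discrepancy at most $2$ from discrepancy
$\Omega(\log n)$. Both the gap and the number of permutations are best
possible.
\end{abstract}

\section{Introduction}
A broadcast server holds a collection of pages, and one transmission of a page
serves every client who is waiting for it. A scheduler can therefore save work
by delaying a request until more requests for the same page have arrived.
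Deadlines limit how much of this saving is available. This paper asks how well
a polynomial time algorithm can balance the two when it knows all requests in
advance but has no more bandwidth than the optimum.

We use the standard slotted model with unit-sized pages. The server transmits
at most one page in each slot $t=1,2,\ldots$. A request $J_r$ specifies a page,
an integer arrival time $a_r\ge0$ and a deadline $d_r\ge a_r+1$. Its {\em
slack} is $S_r=d_r-a_r$. Its finish time $f_r$ is the first slot $t>a_r$ in
which its page is transmitted, and its {\em response time} is $f_r-a_r$. The
{\em delay factor} of a schedule is $\max\{1,\max_r (f_r-a_r)/S_r\}$, and
$\alpha^*$ denotes the minimum over all schedules. A $\rho$-approximation
algorithm returns a schedule with delay factor at most $\rho\alpha^*$.

\medskip
\noindent{\bf Motivation:}
Chang \etal \cite{CEGK} introduced the delay factor as a measure for soft
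deadlines. They showed that a $2$-speed machine can match the $1$-speed optimum
in polynomial time, and that a $(2-\eps)$-approximation at speed $1$ is
NP-hard. Chekuri and Moseley \cite{CM} studied the online problem. They proved
a lower bound linear in the number of pages at speed $1$, and gave a
$(2+\eps)$-speed $O(1/\eps^2)$-competitive algorithm. Chekuri, Im and Moseley
\cite{CIM} lowered the speed to $1+\eps$.

All of these algorithms use extra speed. The online lower bound leaves open
whether speed is needed only to make up for not knowing the future. There was
reason to think so: when all slacks are equal, the offline problem reduces to
maximum response time, which has an approximation scheme \cite{IS}. To our
knowledge, the factor $2-\eps$ has remained the best hardness result for
general slacks, and no polylogarithmic approximation has been given.

\medskip
\noindent{\bf Results:}
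We show that a constant ratio requires extra speed even offline, unless
$P=NP$.
\begin{itemize}
\item For a constant $c>0$, it is NP-hard to distinguish instances with
$\alpha^*=1$ from instances with $\alpha^*\ge c\log N$. This holds even if
$\Delta\le N$ and each page is requested at most six times
(Theorem~\ref{thm:hard}).
\item For three permutations of $n$ elements, it is NP-hard to distinguish
discrepancy at most $2$ from discrepancy $\Omega(\log n)$
(Theorem~\ref{thm:perm}).
\end{itemize}
The second statement settles the approximability of the three permutations
problem up to a constant factor, since discrepancy $O(\log n)$ can always be
achieved in polynomial time \cite{Bohus}. Two permutations always have
discrepancy at most $1$. On the algorithmic side we prove the following at
speed $1$ (Theorem~\ref{thm:alg}).
\begin{itemize}
\item There is an $O(\log^{3/2}\Delta/\sqrt{\log\log\Delta})$-approximation for
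all instances.
\item There is an $O(\sqrt{\kappa}\log\Delta)$-approximation if the requests
for each page have at most $\kappa$ distinct slacks.
\end{itemize}
The algorithm runs in expected polynomial time and always meets its guarantee.
Hence the best ratio is $\Theta(\log\Delta)$ for every fixed $\kappa\ge6$,
unless $NP\subseteq BPP$. For unrestricted slacks we do not obtain a tight
bound: a factor of $\sqrt{\log\Delta/\log\log\Delta}$ remains. The results also
hold for maximum weighted response time.

The hardness proof does not use the PCP theorem. Its main ingredient is a
gadget in which every coloring of small discrepancy is close to constant, so
that the gadget behaves like a Boolean variable. The link to delay factor comes
from pages whose successive requests have rapidly growing slacks. In the
reduction, such pages make it useless to stretch the deadlines. In the
algorithm, we show that such growth is the only obstacle to cutting a page's
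fractional schedule into short parts that can be rounded separately.

\medskip
\noindent{\bf Related Work:}
The closest work is that of Bansal, Charikar, Krishnaswamy and Li \cite{BCKL},
who discovered the connection between broadcast scheduling and the discrepancy
of permutations. For {\em average} response time they obtained an
$\tilde O(\log^{1.5}n)$-approximation, an $\Omega(\log n)$ integrality gap, and
$\Omega(\log^{1/2-\eps}n)$ hardness. Their hardness proof uses a growing number
of permutations.

Our algorithm follows the outline developed for average response time in
\cite{BCKN,BCS,BCKL}: divide the fractional schedule of each page into parts,
choose an offset for each part, and resolve collisions with a queue. Choosing
the offsets by partial coloring is due to \cite{BCKL}. Those analyses bound the
delay caused by the division only in total, whereas we must bound it for every
request. We also use the bit-by-bit rounding of Lov\'asz, Spencer and
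Vesztergombi \cite{LSV} and the algorithm of Lovett and Meka \cite{LM}.

Newman, Neiman and Nikolov \cite{NNN} disproved a conjecture of Beck by
constructing three permutations with discrepancy $\Omega(\log n)$, and Franks
\cite{Franks} simplified the analysis. Our tree block extends their ternary
construction, and like \cite{Franks} we analyze it along a root-to-leaf path.
The extension is needed because we must rule out colorings of every
intermediate density, and not just balanced ones. Set splitting was used
earlier to prove hardness of discrepancy by Charikar, Newman and Nikolov
\cite{CNN}.

\medskip
\noindent
Section~\ref{sec:hard} contains the lower bounds and Section~\ref{sec:alg}
contains the algorithm.

\medskip
\noindent{\bf Notation:}
The number of requests is $N$. We let $\Delta$ be the ratio of the largest
slack to the smallest, or $4$ if that ratio is less than $4$. An interval of
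time $(s,t]$ consists of the slots $s+1,\ldots,t$. Logarithms are to base $2$.
A {\em coloring} $\chi$ assigns $+1$ or $-1$ to each element of a set, and
$\chi(A)$ is the sum of the colors in $A$. It is {\em balanced} if all the
colors sum to zero. Its {\em discrepancy} for a family of permutations is the
maximum of $|\chi(A)|$ over all prefixes $A$ of these permutations.

\section{Hardness of Approximation}
\label{sec:hard}
We first prove the hardness result for permutations, and then transfer it to
broadcast scheduling.

\subsection{Three Permutations}

\begin{theorem}
\label{thm:perm}
There is a constant $c_0>0$ such that, given three permutations of $n$
elements with $n$ even, it is NP-hard to distinguish the following cases:
(i) some balanced coloring has discrepancy at most $2$;
(ii) every coloring has discrepancy at least $c_0\log n$.
\end{theorem}

Let $M=8^d$ for an integer $d\ge1$ chosen later. A {\em block} is a set of $M$
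elements with three linear orders. Given a coloring, the {\em profile} of an
order maps $i\in\{0,\ldots,M\}$ to the sum of the first $i$ colors in that
order. Two functions are {\em $\eta$-close} if they differ by at most $\eta$ at
every point. We use three kinds of blocks.
\begin{itemize}
\item In a {\em plain block} the three orders are equal.
\item A {\em ruler block} has elements $1,\ldots,M$ and the orders
\[
(1,2,\ldots,M),\qquad
(\tfrac M2+1,\ldots,M,\,1,\ldots,\tfrac M2),\qquad
(1,\tfrac M2+1,\,2,\tfrac M2+2,\,\ldots,\,\tfrac M2,M).
\]
\item A {\em tree block} has one rooted tree of height $d$ for each sequence
$(b_1,\ldots,b_d)\in\{3,5\}^d$. In this tree every node of height $k\ge1$ has
$b_k$ children, numbered from $0$. The elements of the block are the leaves of
all the trees, so there are $(3+5)^d=M$ of them. Order $s$ lists the trees one
after another and traverses each depth first, visiting children as follows.
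\[
\begin{array}{c|ccc}
 & s=1 & s=2 & s=3\\ \hline
3\text{ children} & 0\,1\,2 & 1\,2\,0 & 2\,0\,1\\
5\text{ children} & 0\,1\,2\,3\,4 & 3\,4\,0\,1\,2 & 2\,4\,1\,3\,0
\end{array}
\]
\end{itemize}
We need one property of the table, which can be checked directly. If there are
$b=2h+1$ children and indices are taken modulo $b$, then
\begin{equation}
\label{eq:table}
\text{child $j$ precedes child $j+i$ in exactly two orders, for all $j$ and
$1\le i\le h$.}
\end{equation}

A ruler block forces its profiles to be nearly linear if they nearly agree.

\begin{lemma}
\label{lem:ruler}
Color a ruler block, let $u$ be the profile of its first order, and let
$\mu=u(M)/M$. If the other two profiles are $2\eta$-close to $u$, then
$|u(i)-\mu i|\le10\eta$ for all $i$.
\end{lemma}
\begin{proof}
Let $w(i)=u(i)-\mu i$, so $w(0)=w(M)=0$. Fix $0\le i\le M/2$. Comparing $u$
with the second profile at $i$ and with the third profile at $2i$ gives
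\[
|w(\tfrac M2+i)-w(\tfrac M2)-w(i)|\le2\eta,\qquad
|w(i)+w(\tfrac M2+i)-w(\tfrac M2)-w(2i)|\le2\eta .
\]
Together these imply $|w(2i)-2w(i)|\le4\eta$. The first inequality at $i=M/2$
gives $|w(M/2)|\le\eta$, and hence $|w(M/2+i)-w(i)|\le3\eta$. Let $W$ be the
maximum of $|w|$. Then $|w(i)|\le W/2+2\eta$ and $|w(M/2+i)|\le W/2+5\eta$.
Thus $W\le W/2+5\eta$.
\end{proof}

A tree block allows nearly linear profiles only if their slope is close to
$+1$ or $-1$.

\begin{lemma}
\label{lem:tree}
Let $|\mu|\le3/4$. If a tree block has a coloring $\chi$ whose three profiles
are all $B$-close to the function $i\mapsto\mu i$, then $d\le580B$.
\end{lemma}
\begin{proof}
For a set $A$ of leaves let $f(A)=\chi(A)-\mu|A|$, and identify a node with the
set of leaves below it. By assumption $|f|\le B$ on every prefix of the three
orders. Hence $|f(v)|\le2B$ for every node $v$.

We first select a tree. Let $\|y\|$ be the distance from $y$ to the nearest
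integer. If $\|y\|\ge1/8$, then $\|3y\|\ge1/8$ or $\|5y\|\ge1/8$. To see this,
assume by symmetry that $y\in[1/8,1/2]$. If $\|3y\|<1/8$ then
$y\in(7/24,3/8)$, so $5y\in(35/24,15/8)$ and $\|5y\|>1/8$. Now
$\rho=(1+\mu)/2$ satisfies $\|\rho\|\ge1/8$. We can therefore choose
$b_1,\ldots,b_d$ one at a time so that $\|\rho b_1\cdots b_k\|\ge1/8$ for every
$k$. A node $v$ of height $k$ in the corresponding tree has $b_1\cdots b_k$
leaves. If $z$ of them have color $+1$, then
\begin{equation}
\label{eq:nonzero}
|f(v)|=2\,|z-\rho b_1\cdots b_k|\ge 1/4 .
\end{equation}

We next select a path in this tree. Let $A_s(v)$ be the set of elements that
precede all leaves of $v$ in order $s$, and define
\[
\Phi(v)=\sum_{s=1}^3\Big(f(A_s(v))+\tfrac12f(v)\Big).
\]
Each summand is the average of $f$ on two prefixes, so $|\Phi(v)|\le3B$.
Suppose that $v$ has $b=2h+1$ children, on which $f$ takes the values
$f_0,\ldots,f_{b-1}$. With indices modulo $b$, put
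\[
e_j=\sum_{i=1}^h(f_{j-i}-f_{j+i}),\qquad G(v)=\max_j e_j .
\]
The $e_j$ sum to zero, so $G(v)\ge0$. By (\ref{eq:table}), moving from $v$ to
child $j$ changes $\Phi$ by
\[
\sum_{i=1}^h(2f_{j-i}+f_{j+i})+\tfrac32f_j-\tfrac32f(v)=\tfrac12e_j .
\]
Expanding the definition gives $f_j-f_{j+h}=e_j+e_{j+h}\le2G(v)$. Any index can
be reached from any other by at most $b-1\le4$ steps of $+h$. Thus any two of
the $f_j$ differ by at most $8G(v)$. Their average is $f(v)/b$, so
\begin{equation}
\label{eq:child}
|f_j|\le|f(v)|/3+8G(v)\qquad\text{for every } j .
\end{equation}

Start at the root $v_d$ and repeatedly move to a child that maximizes $e_j$.
This gives a path $v_d,\ldots,v_0$ with
$\sum_{k=1}^dG(v_k)=2(\Phi(v_0)-\Phi(v_d))\le12B$. Let
$F=\sum_{k=0}^{d-1}|f(v_k)|$. Summing (\ref{eq:child}) along the path gives
$F\le(F+2B)/3+96B$, that is, $F\le145B$. By (\ref{eq:nonzero}) we have
$F\ge d/4$.
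\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
We reduce from $2$-$2$ set splitting, which is NP-complete by Schaefer's
dichotomy theorem \cite{Schaefer}. The input has $q$ clauses, each a set of
four variables. The question is whether values $\pm1$ can be given to the
variables so that each clause sums to zero. We may assume that there are at
most $4q$ variables. Let $M=8^d$ be the least power of $8$ that is at least
$64q^2$.

\medskip
\noindent{\em Construction.}
For each variable we create blocks $(i,y)$, where $i$ is an integer modulo
$2q+6$ and $y\in\{0,1\}$. Block $(1,1)$ is a tree block, block $(3,1)$ is a
ruler block, and the others are plain. The {\em sign} of block $(i,y)$ is
$(-1)^{i+y}$. The number $n$ of elements is even and satisfies
$n\le4q(4q+12)M\le M^2$. In particular $d\ge(\log n)/6$.

For $s=1,2,3$ we partition the blocks into groups of two or four. A group is
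written out by taking the first element of each of its blocks, then the second
element of each, and so on, using order $s$ in every block. Permutation $\pi_s$
is the concatenation of these lists. The groups are as follows.
\begin{itemize}
\item For $\pi_1$, pair blocks $(2j,y)$ and $(2j+1,y)$ of the same variable.
\item For $\pi_2$, pair blocks $(2j+1,y)$ and $(2j+2,y)$ of the same variable.
\item For $\pi_3$ and clause $j\in\{1,\ldots,q\}$, take the blocks $(4+j,0)$
and $(4+j,1)$ of the four variables in the clause. The four with positive sign
form a group, and so do the four with negative sign. Pair every remaining block
$(i,0)$ with block $(i,1)$ of the same variable.
\end{itemize}

\noindent{\em Satisfiable instances.}
Color all elements of a block with the product of its sign and the value of its
variable. Each group then has equally many blocks of the two colors. The
coloring is balanced and has discrepancy at most $2$.

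\medskip
\noindent{\em Unsatisfiable instances.}
Suppose that a coloring has discrepancy $D<d/56000$. We derive a satisfying
assignment, which completes the proof.

A {\em signed profile} is a profile multiplied by the sign of its block. The
colors in any interval of $\pi_s$ sum to at most $2D$ in absolute value. Two
blocks paired in $\pi_s$ have opposite signs, so their signed profiles for
order $s$ are $2D$-close. A plain block has only one profile, so these
comparisons can be chained through plain blocks.

Fix a variable $x$ and let $g$ be the signed profile of its block $(2,0)$. The
partners of the tree block are $(0,1)$, $(2,1)$ and $(1,0)$. The partners of
the ruler block are $(2,1)$, $(4,1)$ and $(3,0)$. Each partner is joined to
$(2,0)$ by at most three pairings between plain blocks. Hence all six signed
profiles of the tree and ruler blocks are $\eta$-close to $g$, where $\eta=8D$.

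Let $\mu_x$ be the average color of the ruler block. Both the ruler block and
the tree block have positive sign. By Lemma~\ref{lem:ruler}, the first profile
of the ruler block is $10\eta$-close to $i\mapsto\mu_xi$. The three profiles of
the tree block are therefore $12\eta$-close to this function. Since
$580\cdot12\eta=55680D<d$, Lemma~\ref{lem:tree} shows that $|\mu_x|>3/4$. Give
$x$ the sign of $\mu_x$ as its value.

Consider the positive group of clause $j$. The block of variable $x$ in this
group is joined to $(2,0)$ by at most $q+3$ pairings between plain blocks:
decrease the first coordinate to $4$, move to $y=0$ if necessary, and continue
to $(2,0)$. So the sum of its colors is within $2(q+3)D+8D\le16qD$ of $\mu_xM$.
The colors of the whole group sum to at most $2D$ in absolute value. Therefore
\[
M\,\Big|\sum_{x\text{ in clause }j}\mu_x\Big|\le66qD<qd\le M .
\]
If three of the four numbers $\mu_x$ had the same sign, their total would
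exceed $9/4-1>1$ in absolute value. Thus two are positive and two are negative,
and the clause is satisfied.
\end{proof}

\subsection{From Permutations to Broadcast Scheduling}
Let $\pi_1,\pi_2,\pi_3$ be permutations of $n$ elements, with $n$ even. Put
$t_j=n^j$ for $1\le j\le8$. For $1\le j\le7$, {\em zone} $j$ is the interval
$(t_j,t_{j+1}]$, and its first $n/2$ slots are called {\em open}. We create two
types of requests.
\begin{itemize}
\item For each slot $t$ of a zone that is not open, a {\em filler} request
arrives at time $t-1$ with slack $1$. Each filler has its own page.
\item Each element is a page with six requests. For $1\le j\le6$, let $\ell$ be
the position of the element in $\pi_{\lceil j/2\rceil}$. Its $j$th request
arrives at time $t_j+\max\{0,\lceil\ell/2\rceil-2\}$ and has slack $t_{j+1}$.
\end{itemize}
The instance has $\Delta=n^7\le N\le2n^8$. Each zone has room for about half of
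the elements, and each element must be transmitted in one of any two
consecutive zones. A good schedule thus alternates between two halves of the
elements, and these halves define a coloring.

\begin{lemma}
\label{lem:yes}
If some balanced coloring has discrepancy at most $2$, then $\alpha^*=1$.
\end{lemma}
\begin{proof}
Transmit each filler in its own slot. Use the open slots of zone $j$ for the
elements of color $+1$ if $j$ is odd, and for those of color $-1$ if $j$ is
even. For $j\le6$, transmit them in the order $\pi_{\lceil j/2\rceil}$.

Each color occurs at least $\lceil\ell/2\rceil-1$ times among the first $\ell$
positions of a permutation. So if the element in position $\ell$ is transmitted
in zone $j$, its slot is at least $t_j+\max\{1,\lceil\ell/2\rceil-1\}$, which
is after the arrival of its $j$th request. Otherwise it is transmitted in zone
$j+1$. In both cases the response time is at most
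$t_{j+1}+n/2-t_j\le t_{j+1}$.
\end{proof}

\begin{lemma}
\label{lem:no}
If some schedule has delay factor $\alpha$, then some coloring has discrepancy
at most $90\alpha$.
\end{lemma}
\begin{proof}
We may assume that $\alpha\le n/2$, since otherwise any coloring will do. Let
$1\le j\le7$, and let $s$ be an integer with $0\le s\le n/2$. The fillers for
the slots of $(t_j+s,t_{j+1}]$ are served after time $t_j+s$ and before time
$t_{j+1}+\alpha$. All but at most $\alpha$ of them are thus served inside this
interval. Consequently,
\begin{equation}
\label{eq:room}
\text{at most $n/2-s+\alpha$ elements are transmitted in $(t_j+s,t_{j+1}]$.}
\end{equation}

Let $P_j$ be the set of elements transmitted in zone $j$. Then
$|P_j|\le n/2+\alpha$. For $j\le6$, let $Q_j\subseteq P_j$ be the set of
elements whose $j$th request finishes in zone $j$. Every $j$th request finishes
by time $t_j+n/2+\alpha t_{j+1}\le t_{j+2}$. Hence the complement
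$\overline{Q_j}$ is contained in $P_{j+1}$. It follows that both $Q_j$ and
$\overline{Q_j}$ have at least $n/2-\alpha$ elements.

For $j\le5$, each of $\overline{Q_j}$ and $Q_{j+1}$ is a subset of $P_{j+1}$
that omits at most $2\alpha$ of its elements. These two sets therefore differ
in at most $4\alpha$ elements. Let $\chi$ be $+1$ on $Q_1$ and $-1$ elsewhere.
By induction, $Q_j$ differs in at most $20\alpha$ elements from the class of
color $(-1)^{j+1}$.

Let $A$ consist of the last $n-\ell$ elements of $\pi_k$, where $0\le\ell<n$,
and let $j\in\{2k-1,2k\}$. The $j$th requests of these elements arrive no
earlier than $t_j+s$, where
$s=\max\{0,\lceil(\ell+1)/2\rceil-2\}\ge(\ell-3)/2$. By (\ref{eq:room}),
$|Q_j\cap A|\le|A|/2+\alpha+3/2$. Using both values of $j$, we see that each
color occurs at most $|A|/2+21\alpha+3/2$ times in $A$. Thus
$|\chi(A)|\le42\alpha+3\le45\alpha$. Every prefix is the difference of two
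suffixes, and the lemma follows.
\end{proof}

Combining these two lemmas with Theorem~\ref{thm:perm} gives the lower bound.

\begin{theorem}
\label{thm:hard}
There is a constant $c>0$ such that, in broadcast scheduling with unit-sized
pages, it is NP-hard to distinguish $\alpha^*=1$ from $\alpha^*\ge c\log N$.
This holds even if $\Delta\le N$ and each page is requested at most six times.
\end{theorem}

\section{An Approximation Algorithm without Extra Speed}
\label{sec:alg}
Some optimal schedule has all response times at most $N$. Indeed, delete the
transmissions that serve no request. If a request now waits more than $N$
slots, then one of the first $N$ slots after its arrival is idle, and
transmitting its page there increases no response time. Repeating these steps
proves the claim. In particular $\alpha^*$ is one of the {\em candidates}
$\max\{1,i/S_r\}$ with $1\le i\le N$.

For a candidate $\alpha$, let $L_r=\min\{\lfloor\alpha S_r\rfloor,N\}$, and
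call $(a_r,a_r+L_r]$ the {\em window} of $J_r$. We use the natural linear
program. It has a variable $x_{p,t}\ge0$ for each page $p$ and each slot $t$ in
a window of a request for $p$. All other $x_{p,t}$ are zero. The constraints
are
\begin{equation}
\tag{LP}
\sum_p x_{p,t}\le1\quad\text{for each slot }t,\qquad
\sum_{t=a_r+1}^{a_r+L_r}x_{p,t}\ge1\quad\text{for each request $J_r$ and its
page $p$.}
\end{equation}
The program has polynomial size and is feasible for $\alpha=\alpha^*$.

The algorithm has an integer parameter $\beta\ge2$. The terms in its
description are defined in the two subsections below.

\begin{center}
\fbox{\begin{minipage}{14cm}
\begin{center}\textbf{Algorithm}: \alg\end{center}
\begin{itemize}
\item Find the least candidate $\alpha$ for which (LP) is feasible, and a
solution $x$.
\item Cut the fractional schedule of each page into pieces at safe points.
\item Choose one pattern for each piece, keeping the number of planned
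transmissions up to each time close to that of $x$.
\item Add each transmission to a first-in-first-out queue in its planned slot,
and execute one transmission from the queue per slot.
\end{itemize}
\end{minipage}}
\end{center}

We may assume that the windows of each page have an interval of slots as their
union. Otherwise we treat each maximal interval of the union as a separate
page. Let $\Lambda=\max_rL_r$. Let $K$ be the maximum length of a sequence of
requests for one page in which each window is more than $\beta$ times as long
as the preceding one. Note that $K\le1+\log\Lambda$.

\subsection{Cutting a Page into Pieces}
Fix a page $p$. Let $X(t)=\sum_{t'\le t}x_{p,t'}$, and let $X_\infty\ge1$ be
the total. We call $X(t)-X(s)$ the {\em mass} of $(s,t]$. A point
$c\in[0,X_\infty]$ is {\em safe} if every request $J_r$ for $p$ satisfies
\[
X(a_r)<c<X(a_r)+1\quad\Longrightarrow\quad X(a_r+(2\beta+1)L_r)\ge c+1 .
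\]
In words, if $c$ splits the first unit of mass after an arrival, then a full
unit of mass beyond $c$ is still available within a stretched window. The next
lemma shows that safe points are frequent.

\begin{lemma}
\label{lem:safe}
For every $c_0\in[0,X_\infty]$, a safe point in $[c_0,c_0+K]$ can be found in
polynomial time.
\end{lemma}
\begin{proof}
Suppose that $c_i$ is not safe because of a request with window $(a,a+L]$. Let
$m=a+(\beta+1)L$ and $c_{i+1}=X(m)$. Then
\[
c_i<X(a)+1\le X(m-\beta L)\le c_{i+1}\le X(m+\beta L)<c_i+1 .
\]
Thus $c_i<c_{i+1}<c_i+1$, and the interval $I=(m-\beta L,m+\beta L]$ has mass
less than $1$.

Suppose that $c_{i+1}$ is not safe either, because of a request with window
$(a',a'+L']$. Then $X(a')<X(m)<X(a')+1\le X(a'+L')$, so $a'<m<a'+L'$. This
window has mass at least $1$ and so is not contained in $I$. Hence
$L'>\beta L$. By the definition of $K$, the process reaches a safe point after
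at most $K$ steps.
\end{proof}

We place the first cut at $0$. After a cut at $c<X_\infty$, the next cut is the
safe point obtained from $c_0=\min\{c+1,X_\infty\}$. The cuts divide
$(0,X_\infty]$ into intervals $(c,c']$, which we call {\em pieces}. Every piece
has length at most $K+1$, and all but the last have length at least $1$.

For $u\in(0,X_\infty]$ let $\tau(u)=\min\{t:X(t)\ge u\}$. The {\em pattern} of
a piece $(c,c']$ with offset $\theta\in(0,1]$ plans a transmission of $p$ in
slot $\tau(u)$ for each $u\in(c,c']$ with $u\equiv\theta\pmod1$. A pattern has
at most $K+1$ transmissions.

\begin{lemma}
\label{lem:serve}
For any choice of one pattern per piece, each request $J_r$ has a planned
transmission of its page in $(a_r,a_r+(2\beta+1)L_r]$.
\end{lemma}
\begin{proof}
Suppose that $(X(a_r),X(a_r)+1]$ lies within one piece. It contains a point $u$
congruent to the offset of that piece, and $a_r<\tau(u)\le a_r+L_r$.

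Otherwise there is a cut $c$ with $X(a_r)<c<X(a_r)+1$. Since $c$ is safe,
$c+1\le X(a_r+(2\beta+1)L_r)\le X_\infty$. The piece that follows $c$ therefore
contains $(c,c+1]$. This interval contains a point $u$ congruent to the offset
of the piece, and $a_r<\tau(u)\le a_r+(2\beta+1)L_r$.
\end{proof}

\subsection{Choosing the Patterns}
It remains to choose the patterns so that the queue stays short. We use the
following variant of the $O(\sqrt k\log n)$ bound for $k$ permutations
\cite{SST,BCKL}. Its proof is a standard use of partial coloring and is given
in the appendix.

\begin{lemma}
\label{lem:signs}
Let $v_0=0,v_1,\ldots,v_T\in\{-1,0,1\}^m$, and suppose that each coordinate
changes at most $k$ times along the sequence. In expected polynomial time one
can find $\chi\in\{-1,1\}^m$ such that
$|\langle v_t,\chi\rangle|=O(\sqrt k\log(2m))$ for all $t$.
\end{lemma}

\begin{lemma}
\label{lem:round}
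In expected polynomial time one can choose a pattern for each piece such that,
for every $t$, the number of transmissions planned in $(0,t]$ differs from
$\sum_p\sum_{t'\le t}x_{p,t'}$ by at most $B=O(\sqrt K\log(2\Lambda))$.
\end{lemma}
\begin{proof}
We first divide the pieces into small groups. The slots of a piece are the
slots $\tau(u)$ for $u$ in the piece. Any $2\Lambda$ consecutive slots in the
interval of a page contain a whole window, and so have mass at least $1$. The
slots strictly between the first and last slots of a piece have mass at most
$K+1$. Hence every piece spans at most $H=2\Lambda(K+3)$ slots. It has at most
$H+1$ distinct patterns, since the pattern changes only when $\theta$ passes,
modulo $1$, an endpoint of the piece or a value $X(t)$ inside it.

Group $g$ consists of the pieces whose first slot lies in $(gH,(g+1)H]$. All
their slots lie in $(gH,(g+2)H]$, so at most $2H$ of them have length at least
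$1$. A page with a piece in the group has a window inside
$(gH-\Lambda,(g+1)H+\Lambda]$. There are at most $2H$ such pages, and each has
at most one piece shorter than $1$. So a group has at most $4H$ pieces and
$O(H^2)$ patterns.

For a pattern $\sigma$, let $n_\sigma(t)$ be its number of transmissions in
$(0,t]$. If $\sigma$ belongs to the piece $(c,c']$, then $n_\sigma(t)$ counts
the points congruent to its offset in $(c,c']\cap(0,X(t)]$. This count is the
floor or the ceiling of the length of that interval. Its average over a uniform
offset equals the length. Let $y_\sigma$ be the probability of $\sigma$ under a
uniform offset. The weights $y_\sigma$ of each piece sum to $1$, and
\[
Y(t):=\sum_\sigma y_\sigma n_\sigma(t)=\sum_p\sum_{t'\le t}x_{p,t'} .
\]
We make the weights integral while preserving their sum on each piece.

Choose $b$ so that $2^b$ is at least $K+1$ times the total number of patterns.
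Round each weight up or down to a multiple of $2^{-b}$, preserving the sums.
This changes each $Y(t)$ by at most $1$. Then perform the following step for
$i=b,b-1,\ldots,1$.

At the start of the step all weights are multiples of $2^{-i}$. In each piece
an even number of them are odd multiples, and we pair up the corresponding
patterns. For a pair $(\sigma,\sigma')$, the function
$n_\sigma(t)-n_{\sigma'}(t)$ starts at $0$, takes values in $\{-1,0,1\}$, and
changes at most $2K+2$ times. Apply Lemma~\ref{lem:signs} to the pairs of each
group $g$. We obtain signs for which
\[
E_g(t)=\sum_{(\sigma,\sigma')\text{ in group }g}
\chi(\sigma,\sigma')\,\big(n_\sigma(t)-n_{\sigma'}(t)\big)
\]
satisfies $|E_g(t)|\le B_0$ for all $t$, where
$B_0=O(\sqrt K\log H)=O(\sqrt K\log(2\Lambda))$.

The function $E_g$ is zero up to time $gH$ and constant from time $(g+2)H$ on.
Process the nonempty groups in increasing order. Reverse all signs in a group
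if its final value has the same sign as the sum of the earlier final values.
All partial sums of the final values then lie in $[-B_0,B_0]$. For any $t$, at
most two groups have $gH<t<(g+2)H$. Hence $|\sum_gE_g(t)|\le3B_0$.

For each pair, add $2^{-i}\chi(\sigma,\sigma')$ to $y_\sigma$ and subtract it
from $y_{\sigma'}$. The weights stay nonnegative and become multiples of
$2^{-(i-1)}$. Each $Y(t)$ changes by at most $3B_02^{-i}$. After the last step,
each piece has exactly one pattern of weight $1$, and $Y(t)$ has changed by at
most $B=1+3B_0$ in total.
\end{proof}

\begin{lemma}
\label{lem:response}
In the schedule produced by \alg, every request $J_r$ has response time at most
$(2\beta+1)L_r+O(\sqrt K\log(2\Lambda))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round} and the capacity constraints, at most $t-s+2B$
transmissions are planned in any interval $(s,t]$. Consider one planned in slot
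$t$. Let $s<t$ be the last slot at whose end the queue is empty, or $0$ if
there is none. From slot $s+1$ until this transmission is executed, the server
is busy with transmissions planned in $(s,t]$. So it is executed between slots
$t$ and $t+2B$. Now apply Lemma~\ref{lem:serve}.
\end{proof}

Choosing $\beta$ gives the approximation guarantees.

\begin{theorem}
\label{thm:alg}
For broadcast scheduling with unit-sized pages, \alg\ runs in expected
polynomial time and uses speed $1$. With $\beta=\lceil\log\Delta\rceil$ it is
an $O(\log^{3/2}\Delta/\sqrt{\log\log\Delta})$-approximation for the maximum
delay factor. With $\beta=2$ it is an $O(\sqrt\kappa\log\Delta)$-approximation
if the requests for each page have at most $\kappa$ distinct slacks. Both
statements remain true with $\max\{N,4\}$ in place of $\Delta$.
\end{theorem}
\begin{proof}
Let $\lambda=\min_rL_r\ge1$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we
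have $\Lambda\le2\Delta\lambda$. Hence $\log(2\Lambda)=O(\lambda\log\Delta)$.
By Lemma~\ref{lem:response}, the response time of $J_r$ is
$O(\beta+\sqrt K\log\Delta)\cdot L_r$, and $L_r\le\alpha S_r\le\alpha^*S_r$.
Finally, $K\le\kappa$ and $K\le1+\log(2\Delta)/\log\beta$. The only property of
$\Delta$ used here is $\Lambda\le2\Delta\lambda$, which also holds for
$\max\{N,4\}$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:hard} and~\ref{thm:alg} also hold for the objective
$\max_rw_r(f_r-a_r)$ with positive weights, where $\Delta$ is defined from the
weights instead of the slacks. For the lower bound take $w_r=1/S_r$. For the
algorithm use the candidates $\alpha=iw_r$ with $1\le i\le N$, and the window
lengths $L_r=\min\{\lfloor\alpha/w_r\rfloor,N\}$.
\end{remark}

\section{Concluding Remarks}
With speed $1+\eps$, the maximum delay factor can be kept within a constant of
the optimum even online \cite{CIM}. We have shown that at speed $1$ a
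logarithmic loss is unavoidable for efficient algorithms, even with full
knowledge of the input, and that a polylogarithmic loss suffices. The main
question left open is whether ratio $O(\log\Delta)$ is possible when a page has
many different slacks. In our algorithm the extra loss comes only from the
factor $\sqrt k$ in Lemma~\ref{lem:signs}. It would also be interesting to find
a $1$-speed polylogarithmic approximation for pages of different sizes, where
the rounding above does not apply.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:signs}}
We use the partial coloring theorem of Lovett and Meka.

\begin{theorem}[\cite{LM}]
\label{thm:lm}
Let $u_1,\ldots,u_R\in\mathbb R^n$, $z\in[-1,1]^n$ and $0<\delta<0.1$. Let
$c_1,\ldots,c_R\ge0$ satisfy $\sum_j\exp(-c_j^2/16)\le n/16$. There is a
randomized algorithm, with running time polynomial in $n$, $R$ and $1/\delta$,
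that with probability at least $0.1$ finds $z'\in[-1,1]^n$ such that
$|\langle z'-z,u_j\rangle|\le c_j\|u_j\|_2$ for all $j$, and
$|z'_i|\ge1-\delta$ for at least $n/2$ coordinates $i$.
\end{theorem}

The conclusion can be checked, so we repeat the algorithm until it succeeds.

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
By inserting intermediate vectors, we may assume that consecutive vectors
differ in at most one coordinate. Let $\delta=1/(20m)$ and start from $z=0$.
Call coordinate $i$ {\em alive} if $|z_i|<1-\delta$. We proceed in rounds, and
each round changes only the alive coordinates.

Suppose that $m'$ coordinates are alive. Restrict the vectors to these
coordinates and delete consecutive repetitions. This leaves a sequence
$v'_0=0,\ldots,v'_{T'}$ with $T'\le km'$. The vectors of {\em level} $i\ge0$
are the differences $v'_{(j+1)2^i}-v'_{j2^i}$ with $(j+1)2^i\le T'$. There are
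at most $km'/2^i$ of them, and each has Euclidean norm at most
$2\cdot2^{i/2}$. By the binary expansion of $t$, each $v'_t$ is a sum of at
most one vector from each level.

Let $i_0=\lceil\log(64k)\rceil$. Use threshold $0$ at the levels $i\ge i_0$,
and threshold $8\sqrt j$ at level $i_0-j$ for $1\le j\le i_0$. The sum in
Theorem~\ref{thm:lm} is at most
\[
\frac{m'}{32}+\frac{m'}{64}\sum_{j\ge1}2^je^{-4j}\le\frac{m'}{16}.
\]
The theorem gives a new point with at most $m'/2$ alive coordinates. Each
$\langle v_t,z\rangle$ changes by at most
\[
\sum_{j\ge1}8\sqrt j\cdot2\cdot2^{(i_0-j)/2}=O(\sqrt k).
\]
After at most $1+\log m$ rounds no coordinate is alive. Let $\chi_i$ be the
sign of $z_i$. This last step changes each inner product by at most
$m\delta<1$.
\end{proof}

\end{document}
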